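# A short proof of semisimplicity for the Temperley–Lieb algebra of type $H_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** R.M. Green realised the Temperley–Lieb quotient of the Hecke algebra of type $H_n$ as an algebra of decorated diagrams, and deduced C.K. Fan's conjecture that it is generically semisimple. We give short, self-contained proofs of both theorems. They rest on the fact that the corner of the algebra at its last generator is a blob algebra on two fewer strands. The argument needs neither fully commutative elements nor Gram matrices, and it also covers characteristics 2 and 3.

## 0. Introduction

The Hecke algebra of a Coxeter system has a quotient modelled on the Temperley–Lieb algebra, studied by Graham [3] and Fan [2]. In type $H_n$ this quotient, $TL(H_n)$, has finite rank for every $n$, although the Coxeter group is infinite once $n\ge5$. Fan [2, §7.3] conjectured that $TL(H_n)$ is generically semisimple, and predicted the dimensions of its simple modules.

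Green [5] proved these conjectures. He identified $TL(H_n)$ over $\mathbb Z[v,v^{-1}]$ with a diagram algebra $\Delta_{n+1}$ [5, Theorem 3.4.2]. He then showed that the algebra is generically semisimple, with simple and pairwise non-isomorphic cell modules, when the field contains the roots of $x^2-x-1$ and its characteristic is not 2, 3 or 5 [5, Theorem 4.2.1].

In that proof, five kinds of move are used to generate the diagrams. Faithfulness comes from a comparison of ranks, which needs Graham's basis theorem [3] and Stembridge's enumeration of fully commutative elements [11]. Semisimplicity comes from the Gram matrix criterion of Graham and Lehrer [4]. The later treatments in [7] and [8] start from the diagram basis.

We prove the isomorphism over any commutative ring (Theorem 3.1.1), and generic semisimplicity in every characteristic except 5, where it is false (Theorem 4.2.1). Our approach is to adjoin a blob generator and treat the enlarged algebra alongside $TL(H_n)$. For both algebras, the corner at the last generator is the enlarged algebra of rank $n-2$, so both theorems follow by induction. The only outside results used are Wedderburn's theorem and the Morita equivalence given by a full idempotent.

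The diagrams, the admissibility condition and the cell basis are Green's, and he noted the link with the blob algebra [5, Remark 3.4.4]. The blob algebra, the count of its half-diagrams and its recursive study through corners are due to Martin and Saleur [9]; the last idea is axiomatised in [1]. Sorting diagrams by their innermost cups, as we do in §3.1, is used by Sroka [10] to compute homology in type $A$. In §4.1 we take leading terms in the loop parameter, as Green does, but for a single operator in place of the cell forms.

## 1. Preliminaries

Throughout, $R$ is a commutative ring with identity, $\delta\in R$, and $\Gamma=R[x]/(x^2-x-1)$. The Hecke algebra quotient is the case $R=\mathbb Z[v,v^{-1}]$, $\delta=v+v^{-1}$.

### 1.1 Two algebras given by relations

**Definition 1.1.1.** For $n\ge2$, the unital $R$-algebra $T_n=TL(H_n)$ has generators $E_1,\dots,E_n$ and relations

$$
\begin{aligned}
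E_i^2&=\delta E_i,\\
E_iE_j&=E_jE_i &&\text{if } |i-j|>1,\\
E_iE_jE_i&=E_i &&\text{if } |i-j|=1 \text{ and } i,j>1,\\
E_iE_jE_iE_jE_i&=3E_iE_jE_i-E_i &&\text{if } \{i,j\}=\{1,2\}.
\end{aligned}\tag{1}
$$

**Definition 1.1.2.** For $n\ge0$, the algebra $T_n^+$ has generators $b,E_1,\dots,E_n$, subject to (1) and

$$
b^2=b+1,\qquad bE_i=E_ib\ \ (i\ge2),\qquad E_2E_1E_2=b^2E_2,\qquad E_1bE_1=\delta E_1. \tag{2}
$$

Relations that mention an absent generator are omitted. Note that $b^{-1}=b-1$. For $n\geq1$ we put $E_0=b^{-1}E_1b^{-1}$.

The letter $T$ stands for either algebra. We put $I=\{1,\dots,n\}$ if $T=T_n$, and $I=\{0,\dots,n\}$ if $T=T_n^+$. Let $J$ be the ideal generated by the $E_i$. Reversing words gives an anti-automorphism $*$ of $T$, so each left-handed statement has a right-handed version. In the rest of §1, $n\ge2$.

**Lemma 1.1.3.**

(i) *Let $M$ be a left $T$-module. If $i,k\ge1$ and $|i-k|=1$, then multiplication by $E_k$ is a bijection $E_iM\to E_kM$. If $T=T_n^+$, multiplication by $b$ is a bijection $E_0M\to E_1M$.*

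(ii) *We have $E_i\in E_iTE_i$ for $i\geq1$, and $J=TE_nT=\sum_{i,j\in I}E_iTE_j$.*

*Proof.* (i) By (1), the operator $y=E_iE_k$ on $E_iM$ satisfies $y=1$ or $y(3-y)=1$, so it is invertible. The same holds for $E_kE_i$ on $E_kM$, which proves the first claim. The second is clear.

(ii) For $i,k$ as in (i), the relations give $E_i\in E_iE_kTE_i$. Hence $E_i\in E_iTE_i$, and all the $E_i$ generate the same ideal. The sum in (ii) lies in $J$, contains $E_1,\dots,E_n$, and is stable under multiplication by them. If $T=T_n^+$, it is also stable under $b=1+b^{-1}$, by (i) and (2). So it equals $J$. ∎

### 1.2 The corner at $E_n$

Put

$$
P_i=E_iE_{i+1}\cdots E_{n-1}\quad(P_n=1),\qquad L=E_nE_{n-1}\cdots E_2,\qquad X=LP_1,\qquad Y=XE_n=LE_1L^*.
$$

The third relation in (1) gives $P_2L=E_2$, and $E_n\cdots E_{i+1}E_iE_{i+1}\cdots E_n=E_n$ for $i\ge2$.

**Lemma 1.2.1.** *The right ideal $E_nT$ is a left $T_{n-2}^+$-module, on which $E_1,\dots,E_{n-2}$ act by left multiplication and $b$ acts by left multiplication by $X-1$.*

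*Proof.* These operators preserve $E_nT$ and commute with right multiplication, so each relation need only be tested on $E_n$. The relations (1) already hold in $T$. We take the four relations (2) in order.

(a) Since $P_1L=E_1E_2$, we have $X^2E_n=LE_1E_2E_1L^*=3Y-E_n$. Thus $X^2=3X-1$ on $E_nT$, so $b^2$ and $b+1$ both act as $X$.

(b) Let $2\le i\le n-2$. Both $E_iL$ and $LE_{i+2}$ equal the word $L$ with the letter $E_{i+1}$ deleted. Hence $E_iY=LE_1E_{i+2}L^*=YE_i$, that is, $E_iXE_n=XE_iE_n$.

(c) For $n\ge4$, the case $i=2$ of (b) gives

$$XE_2E_n=E_2Y=(E_n\cdots E_4)E_2E_1E_2(E_3\cdots E_n)=E_2E_1E_2E_n.$$

(d) For $n\ge3$,

$$E_1XE_1E_n=E_1YE_1=(E_n\cdots E_3)(3E_1E_2E_1-E_1)(E_3\cdots E_n)=2\delta E_1E_n.$$

Hence $E_1(X-1)E_1E_n=\delta E_1E_n$. ∎

Using this action, define an $R$-linear map $\theta:T_{n-2}^+\to E_nT$ by $\theta(a)=a\cdot E_n$.

**Lemma 1.2.2.** *The image of $\theta$ is $E_nTE_n$.*

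*Proof.* The image $S$ is the smallest $R$-submodule that contains $E_n$ and is stable under left multiplication by $X,E_1,\dots,E_{n-2}$. So $S\subseteq E_nTE_n$. For $s\in S$ and $1\le i,k\le n$, we have

$$
E_kP_is=\begin{cases}
P_iE_ks & \text{if } k<i-1,\\
P_ks & \text{if } k=i-1,\\
\delta P_ks & \text{if } k=i,\\
P_kXs & \text{if } (i,k)=(1,2),\\
P_k(E_i\cdots E_{k-2})s & \text{if } k>i \text{ and } k\ge3.
\end{cases}\tag{3}
$$

The fourth line uses $P_2L=E_2$. The fifth, in which the bracket is empty if $k=i+1$, uses $P_ks\in E_kT$ and $E_kE_{k-1}E_k=E_k$.

If $T=T_n$, put $N=\sum_iP_iS$. By (3), $N$ is a left ideal and $E_nN\subseteq S$.

If $T=T_n^+$, put $N=bP_1S+\sum_iP_iS$. Here (2) gives $Y=b^2E_n$, so $b$ and $X-1$ agree on $E_nT$. Hence $bP_iS\subseteq P_iS$ for $i\ge2$. Moreover $E_1bP_1=\delta P_1$, and $E_kbP_1S\subseteq bP_kS\subseteq P_kS$ for $k\ge2$. Together with (3) and $b^2=b+1$, this shows again that $N$ is a left ideal and $E_nN\subseteq S$.

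In both cases $E_n\in N$, so $E_nTE_n\subseteq E_nN\subseteq S$. ∎

## 2. The diagram algebras

### 2.1 Decorated diagrams

We recall the calculus of [5, §2].

**Definition 2.1.1.** A *$(p,q)$-diagram* is a non-crossing pairing, drawn in a rectangle, of $p$ nodes on the north face and $q$ nodes on the south face, each numbered from the west. An edge is *exposed* if it can be reached from the west face without crossing another edge. Each exposed edge may be *decorated* with one blob. An edge joining the two faces is *propagating*, and any other edge is an *arc*.

Let $B(p,q)$ be the free $R$-module on these diagrams, and put $B_m=B(m,m)$. Label decorated edges by $x\in\Gamma$ and undecorated edges by $1$. To form $DD'$, place $D$ above $D'$, multiply the labels along each strand, replace each loop with label $r+sx$ by the scalar $r\delta$, and expand linearly. Stacking keeps blobs exposed, and $\Gamma$ is a commutative ring, so this product is well defined and associative. Loops with $0,1,2,3$ blobs have the values $\delta,0,\delta,\delta$. Reflection in a horizontal line, written $*$, reverses products.

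For $m\ge1$, let $b\in B_m$ be the identity diagram with its first edge decorated. For $1\le i<m$, let $u_i\in B(m,m-2)$ have an arc joining north nodes $i$ and $i+1$, with all other edges propagating and undecorated. The arc is decorated if and only if $i=1$. Let $u_0=b^{-1}u_1$ be the undecorated version of $u_1$, and put $U_i=u_iu_i^*\in B_m$. We suppress $m$ from the notation. Stacking gives

$$
\begin{gathered}
u_i^*u_i=u_1^*bu_1=\delta,\qquad u_0^*u_2=1,\qquad u_1^*u_2=b,\qquad u_i^*u_{i+1}=1\ \ (i\ge2),\\
bu_i=u_ib\ \ (i\ge2),\qquad U_ku_i=u_iU_k\ \ (i\ge3,\ 0\le k\le i-2).
\end{gathered}\tag{4}
$$

These identities, their reflections and $b^2=b+1$ imply (1) and (2) for $b$ and the $U_i$. For instance, if $\{i,j\}=\{1,2\}$, then $U_iU_jU_i=u_ib^2u_i^*$ and $U_iU_jU_iU_jU_i=u_ib^4u_i^*$, while $b^4=3b^2-1$. We therefore have a homomorphism

$$\rho:T\to B_{n+1},\qquad E_i\mapsto U_i\ \ (i\in I),\qquad b\mapsto b.$$

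### 2.2 Cups and admissibility

**Definition 2.2.1.** A diagram $D$ has an *$i$-cup* if it contains the north arc of $u_i$, with the same decoration. It has a *$j$-cap* if $D^*$ has a $j$-cup. A diagram in $B_m$ is *$H$-admissible* if it is the identity, or has an $i$-cup and a $j$-cap for some $i,j\ge1$. We write $\Delta_m$ for the span of the $H$-admissible diagrams.

This is a rewording of [5, Definition 2.2.1]. We do not assume that $\Delta_m$ is closed under multiplication.

**Lemma 2.2.2.** *Suppose a diagram has $k\ge1$ north arcs, but no $i$-cup with $i\ge1$. Then these arcs are $\{1,2\},\{3,4\},\dots,\{2k-1,2k\}$, and exactly the first is undecorated. In particular, the diagram has a $0$-cup.*

*Proof.* Every north arc joins adjacent nodes or encloses one that does. If some north arc lay inside another, or east of a propagating edge, there would thus be an unexposed arc $\{i,i+1\}$ with $i\ge2$. This would be an $i$-cup. So the arcs are as stated, and the hypothesis determines their decorations. ∎

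**Lemma 2.2.3.** *Let $m\ge2$ and $0\le i,j<m$.*

(i) *The diagrams in $B_m$ with an $i$-cup span $U_iB_m$.*

(ii) *The map $c\mapsto u_icu_j^*$ is a bijection from the diagrams in $B_{m-2}$ to those in $B_m$ with an $i$-cup and a $j$-cap. If $m\ge3$, the latter span $U_iB_mU_j$.*

*Proof.* Left multiplication by $u_i$ inserts an $i$-cup and does not change which other edges are exposed. This gives the bijection, and shows that the two spans are $u_iB(m-2,m)$ and $u_iB_{m-2}u_j^*$.

If $m\ge3$, then (4) shows that $u_i^*$ has a right inverse and $u_j$ has a left inverse. Hence $u_i^*B_m=B(m-2,m)$ and $u_i^*B_mu_j=B_{m-2}$, as required. If $m=2$, the first equality still holds, since $B(0,2)$ is spanned by $u_0^*$ and $u_1^*=u_0^*b$. ∎

## 3. Realisation by diagrams

### 3.1 The isomorphism

**Theorem 3.1.1.** *For any $R$ and $\delta$, the map $\rho$ gives isomorphisms*

$$TL(H_n)\cong\Delta_{n+1}\quad(n\ge2),\qquad T_n^+\cong B_{n+1}\quad(n\ge0).$$

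The second isomorphism is a form of the known presentation of the blob algebra (compare [6, 9]). We prove it together with the first.

*Proof.* We use induction on $n$. We have $T_0^+\cong\Gamma\cong B_1$. The algebra $T_1^+$ is spanned by $1$, $b$ and the elements $b^rE_1b^s$ with $r,s\in\{0,-1\}$, and these map to the six diagrams of $B_2$. Now let $n\ge2$, let $T$ be either algebra, and put $B=B_{n+1}$.

*Step 1: the map $\rho:E_iTE_j\to U_iBU_j$ is bijective for all $i,j\in I$.*

By (4), we have $\rho(X)u_n=u_nb^2=u_n(b+1)$, and $U_ku_n=u_nU_k$ for $1\le k\le n-2$. Therefore

$$\rho(\theta(a))=u_n\,\rho(a)\,u_n^*\qquad(a\in T_{n-2}^+).$$

By induction and Lemma 2.2.3(ii), $\rho\theta$ is a bijection onto $U_nBU_n$. Since $\theta$ maps onto $E_nTE_n$, the claim holds for $i=j=n$. Lemma 1.1.3(i), applied to the $T$-modules $TE_j$ and $BU_j$, lets us change $i$ one step at a time, because its bijections commute with $\rho$. Its right-handed version lets us change $j$.

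Thus each diagram $D$ with an $i$-cup and a $j$-cap has a unique preimage $D_{ij}$ in $E_iTE_j$, and these preimages span $E_iTE_j$.

*Step 2: the element $D_{ij}$ depends only on $D$.*

By symmetry, it suffices to show that $D_{ij}=D_{kj}$ when $D$ also has a $k$-cup, with $k\in I$ and $k<i$. The two cups are disjoint, so $i\ge3$ and $k\le i-2$. In particular, $E_k$ commutes with $E_i$.

Write $D=u_icu_j^*$. The diagram $c$ has a $k$-cup, so $c=U_kc'$ for some $c'\in B_{n-1}$, by Lemma 2.2.3(i). Let $z\in E_iTE_j$ be the preimage of $u_ic'u_j^*$. Then $\rho(E_kz)=D$ by (4), and $E_kz$ lies in both $E_iTE_j$ and $E_kTE_j$. Hence $D_{ij}=E_kz=D_{kj}$.

*Step 3: conclusion.*

Write $\widetilde D$ for the common value of the $D_{ij}$. By Lemma 1.1.3(ii), the elements $\widetilde D$ span $J$. Together with $1$, and with $b$ if $T=T_n^+$, they span $T$. The map $\rho$ sends these spanning elements to distinct diagrams, so it is injective. For $T_n$, the diagrams obtained are the $H$-admissible ones, by definition. For $T_n^+$, they are all the diagrams, by Lemma 2.2.2. ∎

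### 3.2 The cell modules

**Definition 3.2.1.** A *half-diagram* of type $(m,t)$ is an $(m,t)$-diagram with $t$ propagating edges, none of them decorated. It is *admissible* if it has an $i$-cup for some $i\ge1$.

**Lemma 3.2.2.** *There are $\binom mk$ half-diagrams of type $(m,m-2k)$. If $k\ge1$, all but one are admissible.*

*Proof.* Read the north nodes from the west. Step down at the eastern end of an arc, and step up at every other node. This is the usual bijection from undecorated half-diagrams to nonnegative $m$-step walks from $0$ to $m-2k$. Exposed arcs correspond to excursions from $0$ back to $0$. Now reflect the excursion of each decorated arc. Every $m$-step walk from $0$ to $m-2k$ arises exactly once, since taking absolute values recovers the nonnegative walk. There are $\binom mk$ such walks. The last claim follows from Lemma 2.2.2. ∎

For the rest of §3.2, assume that $x^2-x-1$ splits over $R$ and that the difference of its two roots is invertible.

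**Definition 3.2.3.** A *label* $\lambda$ of *degree* $t\ge1$ is a pair $(t,\gamma)$, where $\gamma$ is one of the two roots. There is also a single label of degree $0$.

For $m\ge t$ with $m-t$ even, let $V_m(\lambda)$ be the quotient of the left $B_m$-module $B(m,t)$ by the diagrams with fewer than $t$ propagating edges and, if $t\ge1$, by $B(m,t)(b-\gamma)$. For $t<m$, let $W_m(\lambda)\subseteq V_m(\lambda)$ be the span of the admissible half-diagrams.

Among propagating edges, exactly the westernmost is exposed. So an $(m,t)$-diagram with $t\geq1$ propagating edges is uniquely $d$ or $db$, with $d$ a half-diagram. Hence the half-diagrams form a basis of $V_m(\lambda)$. The space $W_m(\lambda)$ contains $U_iV_m(\lambda)$ for all $i\ge1$, so for $m\geq3$ it is a $\Delta_m$-module.

These are the modules of [5, §3.3], as we now check. Put $g_\lambda=b-\gamma'$ if $\lambda=(t,\gamma)$, where $\gamma'$ is the other root, and put $g_\lambda=1$ in degree $0$.

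**Proposition 3.2.4.** *Let $m\ge3$. Let $\lambda$ run over the labels of degree $t=m-2,m-4,\dots$, and let $d,d'$ run over the admissible half-diagrams of type $(m,t)$. Then $1$ and the elements $C^\lambda_{d,d'}=d\,g_\lambda\,d'^*$ form a cellular basis of $\Delta_m$ in the sense of [4]. The cell modules are the $W_m(\lambda)$ and the trivial module $R$, on which every $U_i$ acts as $0$.*

*Proof.* Each $H$-admissible diagram other than $1$ is uniquely $dd'^*$ or $dbd'^*$. The two elements $b-\gamma'$ form a basis of $R+Rb$, so we have a basis of $\Delta_m$. Clearly $*$ exchanges $d$ and $d'$.

Order the labels by degree, with a further label for $1$ at the top. Let $a\in\Delta_m$, and write $ad=\sum_{d''}r_a(d'',d)\,d''$ in $W_m(\lambda)$. Since $(b-\gamma)g_\lambda=0$ when $t\geq1$, we obtain

$$aC^\lambda_{d,d'}\equiv\sum_{d''}r_a(d'',d)\,C^\lambda_{d'',d'}$$

modulo diagrams with fewer than $t$ propagating edges. The coefficients do not depend on $d'$. This is the remaining cellular axiom, and it identifies the cell modules. ∎

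## 4. Application to semisimplicity

From now on, $R=K$ is a field and $\delta$ is transcendental over its prime field $\mathbb F$. This includes the generic case $K=F(v)$, $\delta=v+v^{-1}$, for any field $F$.

By Theorem 3.1.1, we may take $T$ to be $\Delta_{n+1}$ (with $n\ge2$) or $B_{n+1}$ (with $n\ge1$). The ideal $J$ has as a basis the diagrams of $T$ that have an $i$-cup for some $i\in I$, and

$$J=TU_nT=\sum_{i\in I}U_iT.$$

This is Lemma 1.1.3(ii) if $n\ge2$, and is clear for $B_2$. The quotient $T/J$ is $K$ for $\Delta_{n+1}$, and $\Gamma$ for $B_{n+1}$.

### 4.1 Splitting off the ideal $J$

**Lemma 4.1.1.** *The ideal $J$ has an identity element. Consequently $T\cong T/J\times J$.*

*Proof.* Taking the factors in any order, put

$$h=1-\prod_{i\in I}(1-\delta^{-1}U_i)\in J.$$

If a diagram $D$ has an $i$-cup, then $U_iD=\delta D$. Otherwise the product $U_iD$ creates either no loop or a loop with exactly one blob, so it is an integer combination of diagrams.

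The matrix of left multiplication by $1-\delta^{-1}U_i$ on $J$ therefore has entries in the polynomial ring $\mathbb F[\delta^{-1}]$. Its constant term is diagonal, with $0$ at the diagrams that have an $i$-cup and $1$ elsewhere. Every diagram in $J$ has an $i$-cup for some $i\in I$, so the product of these constant terms is zero. Thus the determinant of $h$ on $J$ is a polynomial in $\delta^{-1}$ with constant term $1$, and $h$ acts bijectively on $J$.

Choose $f\in J$ with $hf=h$. For $z\in J$ we have $h(fz-z)=0$, so $fz=z$. Thus $f$ is a left identity of $J$. Since $J^*=J$, the element $f^*$ is a right identity, and $f=ff^*=f^*$. ∎

The element $1-f$ is the analogue of the Jones–Wenzl idempotent.

### 4.2 Fan's conjectures

**Theorem 4.2.1.** *Let $n\ge2$, with $K$ and $\delta$ as above.*

(i) *The algebra $TL(H_n)$ is semisimple if and only if $\operatorname{char}K\ne5$.*

(ii) *If $x^2-x-1$ has two distinct roots in $K$, then the cell modules are absolutely simple and pairwise non-isomorphic, and every simple module is one of them. In particular,*

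$$TL(H_n)\cong K\times\prod_{k=1}^{n}\operatorname{Mat}_{\binom{n+1}{k}-1}(K).$$

*Proof.* We use the following form of Morita's theorem: if $e$ is an idempotent in a unital $K$-algebra $A$ and $AeA=A$, then $M\mapsto eM$ is a $K$-linear equivalence from $A$-modules to $eAe$-modules.

Take $A=J$, which is unital by Lemma 4.1.1, and $e=\delta^{-1}U_n$. Then $JeJ=TeT=J$. Since $u_n^*u_n=\delta$, Lemma 2.2.3(ii) shows that

$$B_{n-1}\to eJe,\qquad c\mapsto\delta^{-1}u_ncu_n^*$$

is an isomorphism of algebras. Hence

$$T\cong T/J\times J,\quad\text{and } J \text{ is Morita equivalent to } B_{n-1}. \tag{5}$$

(i) The polynomial $x^2-x-1$ has discriminant $5$, so $\Gamma$ is semisimple if $\operatorname{char}K\ne5$. Starting from $B_0=K$ and $B_1=\Gamma$, (5) then shows that every $B_m$ is semisimple. One more application gives the same for $\Delta_{n+1}$.

In characteristic $5$ the polynomial is $(x-3)^2$, so the quotient $\Gamma$ of $B_{n-1}$ is not semisimple. By (5), neither is $\Delta_{n+1}$.

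(ii) Call a list of modules *complete* if it contains each simple module exactly once, contains nothing else, and each member has endomorphism ring $K$. The modules $V_m(\lambda)$ form a complete list for $B_m$ when $m=0,1$. Suppose this holds for $m=n-1$.

Let $\lambda$ have degree $n-1,n-3,\dots$, and put $V=V_{n+1}(\lambda)$. The unital $J$-module $JV=\sum_{i\in I}U_iV$ is the span of the half-diagrams with an $i$-cup for some $i\in I$. So $JV=W_{n+1}(\lambda)$ if $T=\Delta_{n+1}$, while $JV=V$ if $T=B_{n+1}$, by Lemma 2.2.2.

In both cases, multiplication by $u_n$ is an isomorphism of $B_{n-1}$-modules

$$V_{n-1}(\lambda)\to eV=e(JV),$$

with inverse $\delta^{-1}u_n^*$. By Morita's theorem, the modules $JV$ form a complete list for $J$.

By (5), it remains to add the simple modules of $T/J$. For $B_{n+1}$, these are the two one-dimensional modules $V_{n+1}(\lambda)$ of degree $n+1$, which completes the induction. For $\Delta_{n+1}$, there is only the trivial module. So the cell modules form a complete list for $TL(H_n)$.

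By Lemma 3.2.2, a label of degree $n+1-2k$, with $k\geq1$, gives a cell module of dimension $\binom{n+1}{k}-1$. There are two such labels if $2k<n+1$, and one if $2k=n+1$. Since $\binom{n+1}{k}=\binom{n+1}{n+1-k}$, Wedderburn's theorem gives the stated decomposition. ∎

**Remark 4.2.2.** Summing the squares of the dimensions shows that $TL(H_n)$ has rank $\binom{2n+2}{n+1}-2^{n+2}+n+3$. This is Stembridge's count of fully commutative elements [11], which is an input to the proof in [5].
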